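\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\cR}{\mathcal{R}}
\newcommand*{\cP}{\mathcal{P}}

\begin{document}

\title{\bf The classification of sector reducing multiplier sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
By a theorem of de Bruijn, the backward heat operator narrows every horizontal
strip that contains the zeros of a real polynomial.
Cardon, Forg\'acs, Piotrowski, Sorensen and White found an analogue for sectors,
namely multiplication of the coefficients by a Gaussian sequence.
The constant coefficient operators that narrow strips were classified recently,
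but the description of the sequences that narrow sectors has remained open.
We prove that a sequence $(\gamma_k)$ narrows every sector if and only if
it is a multiplier sequence with $\sup_k \gamma_{k-1}\gamma_{k+1}/\gamma_k^2<1$,
and we find the amount of narrowing up to an absolute constant in the exponent.
The main ingredient is an extension of Schur's composition theorem
to polynomials with non-real zeros, under a condition that does not involve the degrees.
\end{abstract}

\section{Introduction}

Let $\gamma=(\gamma_k)_{k\geq 0}$ be a sequence of real numbers, not all zero.
We always normalize the sign so that its first non-zero term is positive.
It defines a linear operator on $\R[z]$ by
\[
T_\gamma\Bigl(\sum_k p_k z^k\Bigr)=\sum_k \gamma_k p_k z^k .
\]
For $0\leq\theta<\pi/2$, let
\[
S(\theta)=\{z\neq 0 \,:\, |\arg z|\leq\theta\}\cup\{0\},
\]
and let $\cR(\theta)$ consist of the zero polynomial and
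the real polynomials having all their zeros in $S(\theta)$.
We call $\gamma$ a \emph{multiplier sequence} if $T_\gamma\cR(0)\subset\cR(0)$.
By the theorem of P\'olya and Schur~\cite{PS}, this is the case if and only if
\begin{equation}\label{101}
\Phi(t):=\sum_{k=0}^\infty \frac{\gamma_k}{k!}\,t^k
= C\,t^m e^{\sigma t}\prod_j\Bigl(1+\frac{t}{\alpha_j}\Bigr)
\end{equation}
with $C>0$, $m\in\Z_{\geq 0}$, $\sigma\geq 0$, $\alpha_j>0$ and $\sum_j\alpha_j^{-1}<\infty$.
A multiplier sequence also preserves every class $\cR(\theta)$,
by Szeg\H{o}'s composition theorem~\cite{Sz}.
Our subject is the question of when it sends $\cR(\theta)$ into a smaller class.

For strips, questions of this type arose from the Riemann $\xi$-function.
P\'olya~\cite{Po} applied the Hermite--Biehler argument to $f(z+ia)+f(z-ia)$.
De Bruijn~\cite{dB} treated each non-real zero together with its conjugate,
and found that $\cos(aD)$ and $e^{-a^2D^2/2}$, where $D$ denotes differentiation,
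shrink the strip $|\Im(z)|\leq r$ to $|\Im(z)|^2\leq\max(r^2-a^2,0)$.
Further operators with such a property were studied by Cardon~\cite{Ca1}
and by Br\"and\'en and Chasse~\cite{BC}.
Very recently Cardon~\cite{Ca2} proved that, for $\phi$ in the Laguerre--P\'olya class,
$\phi(D)$ narrows every strip if and only if $-(\phi'/\phi)'$
has a positive lower bound on the real line.

Sectors were taken up by Cardon, Forg\'acs, Piotrowski, Sorensen and White~\cite{CFPSW}.
We say that $\gamma$ is \emph{sector reducing} if for every $0<\theta<\pi/2$
there exists $\theta'<\theta$ such that $T_\gamma\cR(\theta)\subset\cR(\theta')$.
Thus $\theta'$ may not depend on the polynomial, nor on its degree.
They gave the first example by showing that one can take
\begin{equation}\label{102}
\cos\theta'=\min\bigl(1,\,e^{a^2/2}\cos\theta\bigr)
\quad\text{for}\quad \gamma_k=e^{-a^2k^2/2}.
\end{equation}
The description of all sector reducing sequences was left open.
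It does not follow from the results for strips by putting $z=e^w$,
because the zeros of $p(e^w)$ are periodic and lie in no horizontal strip.

To state the answer, we attach two numbers to a multiplier sequence.
One is read from its terms and the other from the zeros in \eqref{101}:
\begin{equation}\label{103}
q(\gamma)=\sup_{\gamma_k\neq 0}\frac{\gamma_{k-1}\gamma_{k+1}}{\gamma_k^2},
\qquad
M(\gamma)=\sup_{r>0}\,\#\{j \,:\, r<\alpha_j\leq 2r\}.
\end{equation}
Here $\gamma_{-1}=0$, and we put $M(\gamma)=\infty$ if $\sigma>0$.
Zeros are always counted with multiplicity.

\begin{thm}\label{thm_01}
The following conditions on $\gamma$ are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $\gamma$ is sector reducing.
\item[{\rm (b)}] $\gamma$ is a multiplier sequence, and $T_\gamma\cR(\theta)\subset\cR(\theta')$
for at least one pair $0\leq\theta'<\theta<\pi/2$.
\item[{\rm (c)}] $\gamma$ is a multiplier sequence and $q(\gamma)<1$.
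\item[{\rm (d)}] $\gamma$ is a multiplier sequence and $M(\gamma)<\infty$.
\item[{\rm (e)}] $T_\gamma\cR(\theta_0)\subset\cR(0)$ for some $\theta_0>0$.
\end{enumerate}
\end{thm}

Condition (d) lists all sector reducing sequences:
we drop the exponential factor in \eqref{101} and choose any zeros
whose number in a dyadic interval is bounded.
The number $q(\gamma)$ also controls the size of the reduction.

\begin{thm}\label{thm_02}
There is an absolute constant $c>0$ with the following property.
Let $\gamma$ be a multiplier sequence with $q=q(\gamma)<1$, let $0<\theta<\pi/2$,
and let $\theta'$ be the least angle such that $T_\gamma\cR(\theta)\subset\cR(\theta')$.
Then
\begin{equation}\label{104}
\min\bigl(1,\,q^{-c}\cos\theta\bigr)\;\leq\;\cos\theta'\;\leq\;
\min\bigl(1,\,q^{-1/2}\cos\theta\bigr).
\end{equation}
For $q=0$ this is to be read as $\theta'=0$.
\end{thm}

The upper bound in \eqref{104}, and with it the necessity of (c),
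comes from the known test with quadratic polynomials (compare \cite{CFPSW} and \cite{Ca2}).
The new part is the sufficiency. We derive it from the next theorem.

\begin{thm}\label{thm_03}
There is an absolute constant $0<c_0\leq 1$ with the following property.
Let $M\geq 1$ be an integer, and let $\gamma$ be a multiplier sequence with $M(\gamma)\leq M$.
If $M\theta^2\leq c_0$, then $T_\gamma\cR(\theta)\subset\cR(0)$.
\end{thm}

Apart from the value of $c_0$, this is best possible for each individual $\gamma$.
Indeed the conclusion forces $M(\gamma)\sin^2\theta\leq 5$ when $\theta>0$,
by Propositions \ref{prop_02} and \ref{prop_03} below.

For $\theta=0$, Theorem \ref{thm_03} is a case of Schur's composition theorem (see \cite{RS}).
If $\Phi$ is a polynomial of degree $n$, a theorem of Obreschkoff (see \cite{Ob}, \cite{Ch})
gives the conclusion when $n\sin^2\theta\leq 1$.
Theorem \ref{thm_03} replaces the total number of zeros of $\Phi$
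by the number of zeros of comparable size, and therefore applies to infinite sequences.
Chasse~\cite{Ch} used Obreschkoff's theorem to show that the Jensen polynomials of
$\xi(s)=\frac12 s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$
have only real zeros up to a degree of about $H^2$,
if the Riemann hypothesis is known up to height $H$.
That is the case $f(z)=(1+z)^n$ of the following statement, up to the constant.

\begin{cor}\label{cor_01}
Write $\xi(1/2+z)=\sum_k a_k z^{2k}$.
Suppose that $H\geq 1$ and that every zero $\rho$ of $\xi(s)$ with $|\Im(\rho)|\leq H$
has real part $1/2$.
Let $f(z)=\sum_k f_kz^k$ be a real polynomial of any positive degree having only negative zeros,
at most $c_0H^2$ of which lie in any one interval $[-2r,-r)$.
Then $\sum_k k!\,a_kf_kz^k$ has only negative zeros.
\end{cor}

The proof of Theorem \ref{thm_03} has two steps, and starts from the identity
\begin{equation}\label{105}
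(T_\gamma p)(z)=\bigl[\,p(zD)\Phi\,\bigr](0), \qquad D=d/dt .
\end{equation}
We let the real linear and quadratic factors of $p$ act on $\Phi$ one after another.
This device is used in Obreschkoff's theorem, and by Cardon~\cite[section 3]{Ca2} for strips.
In both places each factor keeps all zeros real.
That is impossible here, since $(D-u)(D-\bar u)t^k$ has non-real zeros
as soon as $k\sin^2(\arg u)>1$.
In the first step we show instead that the non-real zeros
stay in a thin sector around the positive axis,
while the negative zeros stay as sparse as they were (section 2).
The main estimate for this, Lemma \ref{lem_01}, is proved in section 4.
In the second step we let $z$ run from $0$ to $\infty$.
A zero of $p(zD)\Phi$ can get from the negative axis into the sector only through the origin,
and by \eqref{105} each passage gives a positive zero of $T_\gamma p$ (section 3).
Theorems \ref{thm_01} and \ref{thm_02} are deduced in section 5,
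and Corollary \ref{cor_01} in section 6.
\smallskip

We close this section with a comment on the constants.
They are effective, but the values given by our proof are small.
For the Gaussian sequence we have $q=e^{-a^2}$, and \eqref{102} shows that
the upper bound in \eqref{104} is attained.
We do not know whether it is attained for every $\gamma$,
that is, whether Theorem \ref{thm_02} holds with $c=1/2$.

\section{First step for Theorem \ref{thm_03}}

For an integer $M\geq 1$ and $0\leq\vartheta<\pi/2$, let $\cP(M,\vartheta)$
be the set of non-zero real polynomials $\psi$ such that
\begin{enumerate}
\item[(P1)] all zeros of $\psi$ lie in $(-\infty,0)\cup S(\vartheta)$,
\item[(P2)] for every $r>0$, at most $M$ zeros of $\psi$ lie in $[-2r,-r)$.
\end{enumerate}
We say that $M\vartheta^2$ is \emph{small} if it is less than a suitable positive absolute constant.
We decrease this constant finitely many times.
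In particular we may assume $\vartheta\leq 1/10$,
and we may use any statement already proved with $2M+1$ in place of $M$.
Put
\[
L_u=(D-u)(D-\bar u).
\]
This section is devoted to the following proposition.

\begin{prop}\label{prop_01}
Let $M\geq 1$.
\begin{enumerate}
\item[{\rm (i)}] If $a>0$, then $D-a$ maps $\cP(M,0)$ into itself.
\item[{\rm (ii)}] If $\vartheta>0$, $M\vartheta^2$ is small and $0\neq u\in S(\vartheta/2)$,
then $L_u$ maps $\cP(M,\vartheta)$ into itself.
\end{enumerate}
\end{prop}

In Lemmas \ref{lem_01}, \ref{lem_02} and \ref{lem_03}
we assume the hypotheses of (ii), and $\psi\in\cP(M,\vartheta)$.
We write $u=a+is$, so that $a>0$ and $|s|\leq a\tan(\vartheta/2)\leq a\vartheta$.

\begin{lem}\label{lem_01}
The polynomial $L_u\psi$ has no zero $t\neq 0$ with $\vartheta<\arg t\leq 2\vartheta$.
\end{lem}

\begin{rem}
The negative zeros of $\psi$ tend to pull a zero out of the sector,
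and the conjugate of that zero pulls it back.
The two effects are of order $M\vartheta$ and $1/\vartheta$.
This is where the condition on $M\vartheta^2$ comes from.
\end{rem}

We postpone the proof to section 4, and record two formulas.
Let $\zeta$ run over the zeros of $\psi$.
At a point $t$ with $\psi(t)\neq 0$, put
\[
v_\zeta=\frac{1}{\zeta-t},\qquad A=a+\sum_\zeta v_\zeta .
\]
Since $\psi'/\psi=-\sum v_\zeta$ and $(\psi'/\psi)'=-\sum v_\zeta^2$, we have
\begin{equation}\label{201}
\frac{(D-a)\psi}{\psi}=-A,
\qquad
F:=\frac{L_u\psi}{\psi}=A^2+s^2-\sum_\zeta v_\zeta^2 .
\end{equation}
Next, take any collection of negative zeros of $\psi$, and write them as
$-\alpha_1,-\alpha_2,\dots$ with $\alpha_1\leq\alpha_2\leq\cdots$.
By (P2) we have $\alpha_{j+M}\geq 2\alpha_j$.
If $0\leq x<\alpha_1$, then also $\alpha_{j+M}-x\geq 2(\alpha_j-x)$, and hence
\begin{equation}\label{202}
\sum_j\frac{1}{\alpha_j-x}
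\leq 2\sum_{j\leq M}\frac{1}{\alpha_j-x}
\leq 2\sqrt{M}\,\Bigl(\sum_j\frac{1}{(\alpha_j-x)^2}\Bigr)^{1/2}.
\end{equation}

\subsection{Zeros on the negative axis}

\begin{lem}\label{lem_02}
Let $t\leq 0$ be a zero of $L_u\psi$.
If $t$ is not a multiple zero of $\psi$, then it is a simple zero of $L_u\psi$.
If $\psi(t)\neq 0$, then $t$ moves to the left with non-zero velocity
under each of the following deformations:
\begin{enumerate}
\item[{\rm (A)}] one negative zero of $\psi$ moves to the left with non-zero velocity,
\item[{\rm (B)}] $u$ is replaced by $\lambda u$, every zero $\zeta\in S(\vartheta)$ of $\psi$
is replaced by $\zeta/\lambda$, and $\lambda$ increases through $1$.
\end{enumerate}
\end{lem}

\noindent
{\bf Proof.}
Suppose first that $\psi(t)\neq 0$.
The number $v_\zeta$ is negative if $\zeta$ is a real zero to the left of $t$.
For every other zero we have $|\arg v_\zeta|\leq\vartheta$.
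In particular $|\arg v_\zeta^2|\leq 2\vartheta$ for all $\zeta$.

Let $J$ be any collection of zeros of $\psi$, and put
\[
X_J=a+\sum_{\zeta\in J}\Re(v_\zeta),\qquad
\Sigma_J=\sum_{\zeta\in J,\; v_\zeta<0}v_\zeta^2 .
\]
By \eqref{202} we have $a\leq|X_J|+2\sqrt{M\Sigma_J}$, so $a^2\leq 5M(X_J^2+\Sigma_J)$.
Since $s^2\leq a^2\vartheta^2$ and $M\vartheta^2$ is small, we obtain
\begin{equation}\label{203}
X_J^2+\Sigma_J>3s^2 .
\end{equation}
So far we have not used that $L_u\psi(t)=0$.
Now we use it in the form $A^2=\sum v_\zeta^2-s^2$.
Taking all zeros for $J$, we get
$2A^2=A^2+\sum v_\zeta^2-s^2>2s^2$. Thus
\begin{equation}\label{204}
|A|>|s|.
\end{equation}

Fix one zero $\zeta_0$, write $v_{\zeta_0}=x+iy$, and let $J$ consist of all the other zeros.
Then $X:=X_J=A-x$, and
\[
2AX=A^2+X^2-x^2=X^2-s^2+\sum_\zeta v_\zeta^2-x^2 .
\]
If $\zeta_0$ is real, then $\sum v_\zeta^2-x^2\geq\Sigma_J$, and \eqref{203} gives $AX>0$.
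If $\zeta_0$ is not real, then $\zeta_0$ and $\bar\zeta_0$ together contribute $2(x^2-y^2)$ to the sum,
and $|y|\leq x/5$. In this case \eqref{203} gives
\[
2(X+x)X=2AX>x^2-2y^2\geq x^2/2,
\]
which implies $AX>0$ and $|X|>x/5\geq|y|$.
As $1-v_{\zeta_0}/A=(X-iy)/A$, we have shown that
\begin{equation}\label{205}
1-v_\zeta/A\neq 0,\qquad |\arg(1-v_\zeta/A)|\leq\pi/4
\qquad\text{for every zero $\zeta$}.
\end{equation}

The polynomial $\psi$ is not constant, because $F(t)=0$.
Therefore \eqref{201} and \eqref{205} give
\[
\frac{1}{2A}\frac{\partial F}{\partial t}
=\sum_\zeta\Re\bigl(v_\zeta^2(1-v_\zeta/A)\bigr)>0 ,
\]
and the zero $t$ is simple.
Let $\dot F$ be the derivative of $F$, at fixed $t$, along one of the two deformations.
If the negative zero $\zeta$ has velocity $\dot\zeta<0$ in (A), then
\[
\frac{\dot F}{2A}=-\dot\zeta\,v_\zeta^2(1-v_\zeta/A)>0 .
\]
For (B) we have
\[
\frac{\dot F}{2A}=a+\frac{s^2}{A}
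+\sum_{\zeta\in S(\vartheta)}\Re\bigl(\zeta\,v_\zeta^2(1-v_\zeta/A)\bigr)>0,
\]
by \eqref{204}, \eqref{205} and $3\vartheta+\pi/4<\pi/2$.
In both cases the velocity $-\dot F/(\partial F/\partial t)$ of $t$ is negative.

Finally, suppose that $t$ is a simple zero of $\psi$, and write $\psi(x)=(x-t)\psi_1(x)$.
Then
\begin{equation}\label{206}
L_u\psi(x)=(x-t)L_u\psi_1(x)+2(D-a)\psi_1(x).
\end{equation}
Form $A$ and $\Sigma=\sum v_\zeta^2$ at $t$ for the polynomial $\psi_1\in\cP(M,\vartheta)$.
By \eqref{206} we have $A=0$, so $\Sigma>3s^2$ by \eqref{203}.
Differentiating \eqref{206}, we find $(L_u\psi)'(t)=(s^2-3\Sigma)\psi_1(t)\neq 0$.
\hfill $\Box$

\subsection{Non-real zeros}

\begin{lem}\label{lem_03}
All zeros of $L_u\psi$ lie in $(-\infty,0)\cup S(\vartheta)$.
\end{lem}

\noindent
{\bf Proof.}
The set in question is closed, and $L_u$ preserves the degree.
Hence, by a small perturbation inside $\cP(2M,\vartheta)$,
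we may assume that $\psi(0)\neq 0$ and that the negative zeros of $\psi$ are simple.
Consider the real polynomials
\[
\psi_\lambda=(1-\lambda D/u)(1-\lambda D/\bar u)\psi\qquad(0\leq\lambda\leq 1).
\]
They all have the same leading term, and for $\lambda>0$
the polynomial $\psi_\lambda$ is a constant multiple of $L_{u/\lambda}\psi$.
Let $\vartheta<\varphi\leq 2\vartheta$ and $\Omega=\{t\neq 0 \,:\, \varphi<\arg t<\pi\}$.
By Lemma \ref{lem_01}, $\psi_\lambda$ has no zero on the open ray $\arg t=\varphi$.
By Lemma \ref{lem_02}, its zeros on $(-\infty,0]$ are simple,
so they remain real when $\lambda$ is changed slightly.
Therefore the number of zeros of $\psi_\lambda$ in $\Omega$ is a locally constant function of $\lambda$.
It vanishes at $\lambda=0$, and hence at $\lambda=1$.
We let $\varphi$ tend to $\vartheta$ and use complex conjugation.
\hfill $\Box$

\subsection{Proof of Proposition \ref{prop_01}}

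We begin with (ii). After Lemma \ref{lem_03}, only (P2) is left to prove.
We compare $\psi$ with its dilate $\tilde\psi(t)=\psi(2t)$.
This is in the spirit of the theorem of M.~Riesz that differentiation does not decrease
the least gap between the zeros of a real-rooted polynomial.

Fix $r>0$, and let $n(f)$ denote the number of zeros of $f$ in $(-\infty,-r)$.
Since $(L_{2u}\tilde\psi)(t)=4(L_u\psi)(2t)$, we have to show that
\begin{equation}\label{207}
n(L_u\psi)-n(L_{2u}\tilde\psi)\leq M .
\end{equation}
The left-hand side does not change when $r$ is slightly increased.
So we may exclude finitely many values of $r$.

Let $-\alpha_1,\dots,-\alpha_l$ be all the negative zeros of $\psi$,
with $\alpha_1\leq\dots\leq\alpha_l$.
We deform $(\psi,u)$ into $(\tilde\psi,2u)$, up to a constant factor, in three stages.
\begin{enumerate}
\item[(1)] Perform the deformation (B) with $\lambda$ running from $1$ to $2$.
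\item[(2)] For $j\leq l-M$, move the zero $-\alpha_j$ to $-\alpha_{j+M}/2$, one zero at a time.
Each of these moves is trivial or to the left.
\item[(3)] Move the remaining $\min(l,M)$ negative zeros, one at a time,
to the points $-\alpha_j/2$ with $j\leq\min(l,M)$.
\end{enumerate}
At every moment, all negative zeros but one are taken from the two lists
$(-\alpha_j)$ and $(-\alpha_j/2)$. So the polynomial stays in $\cP(2M+1,\vartheta)$.
We continue to write $\psi$ and $u=a+is$ for the current data.
By Lemma \ref{lem_03}, the number $n(L_u\psi)$ can change
only at a moment when $L_u\psi(-r)=0$. We call such a moment a crossing.

We choose $r$ different from all $\alpha_j$ and $\alpha_j/2$,
and such that no move begins or ends with a crossing.
We also require $((D-a)\psi_1)(-r)\neq 0$ whenever $\psi_1$ is the product
of the factors that are at rest during a move in (2) or (3).
Then \eqref{206} shows that $\psi(-r)\neq 0$ at every crossing, so Lemma \ref{lem_02} applies.
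In stages (1) and (2), each crossing increases $n(L_u\psi)$ by one.
During a move of stage (3), $L_u\psi(-r)$ is an affine function of the moving zero,
not identically zero. Hence there is at most one crossing,
and it changes $n(L_u\psi)$ by at most one. This proves \eqref{207}.

Now we prove (i). The polynomial $(D-a)\psi$ has the same degree as $\psi$.
Its zeros are real, since $\Im(A)\neq 0$ for non-real $t$ when $\psi$ is not constant.
We use the same three stages, with $a$ in place of $u$.
At a crossing we have $\psi(-r)\neq 0$,
because $(D-a)\psi$ does not vanish at a simple zero of $\psi$.
By \eqref{201} the equation of the zero is $A=0$. We have $\partial A/\partial t=\sum v_\zeta^2>0$,
and the derivatives of $A$ along (A) and (B) are
\[
-\dot\zeta\,v_\zeta^2>0\qquad\text{and}\qquad a+\sum_{\zeta\geq 0}\zeta\,v_\zeta^2>0 .
\]
So the conclusion of Lemma \ref{lem_02} holds at every crossing, and we count as before.
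\hfill $\Box$

\section{Second step for Theorem \ref{thm_03}}

{\bf Proof of Theorem \ref{thm_03}.}
We may assume $\theta>0$. Put $\vartheta=2\theta$,
and choose $c_0$ so that $M\vartheta^2\leq 4c_0$ is small.
Let $p=\sum p_kz^k\in\cR(\theta)$ have degree $N$.

By Hurwitz's theorem, a limit of polynomials of bounded degree in $\cR(0)$ belongs to $\cR(0)$.
Hence we may assume that $p(0)\neq 0$.
Moreover $\sigma=0$ in \eqref{101}, so $\Phi$ is the coefficientwise limit, as $\delta\to+0$, of
\[
C\prod_{l=1}^m(t+\delta^l)\prod_{j\leq 1/\delta}\Bigl(1+\frac{t}{\alpha_j}\Bigr),
\]
and these polynomials satisfy (P2) when $\delta$ is close to $0$.
Hence we may also assume that $\Phi\in\cP(M,0)$
is a polynomial of some degree $n$ with only negative zeros.
Put $d=\min(n,N)$ and
\begin{equation}\label{301}
\Psi(z,t)=p(zD)\Phi(t)=\sum_{j=0}^n\frac{t^j}{j!}\sum_{k=0}^{\min(N,\,n-j)}p_k\gamma_{k+j}z^k .
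\end{equation}
As a polynomial in $t$, it has degree $n$ and a leading coefficient independent of $z$.
The polynomial $\Psi(z,0)=(T_\gamma p)(z)$ has degree at most $d$ and does not vanish at $z=0$.
It is enough to find $d$ positive zeros of it.

For $z>0$, the operator $p(zD)$ is a constant multiple of a product
of operators $D-a$ with $a>0$ and operators $L_u$ with $0\neq u\in S(\vartheta/2)$.
We apply the linear factors first. Then Proposition \ref{prop_01} gives
\begin{equation}\label{302}
\Psi(z,\cdot\,)\in\cP(M,\vartheta)\qquad(z>0).
\end{equation}
Let $\nu(z)$ be the number of negative zeros of $\Psi(z,\cdot\,)$.
By \eqref{302}, it is the number of zeros with negative real part,
and the only possible zero on the imaginary axis is $t=0$.
Thus $\nu(z)=n$ for $z$ close to $0$, and $\nu$ is locally constant where $\Psi(z,0)\neq 0$.

The zeros of $p$ have positive real parts,
so $p_0,\dots,p_N$ are non-zero and alternate in sign.
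For large $z$ and $0\leq k\leq d$, the coefficient of $t^{n-k}$ in \eqref{301} has the sign of $p_k$.
Hence the $d+1$ highest coefficients of $\Psi(z,-t)$ have the same sign,
and Descartes' rule of signs gives
\begin{equation}\label{303}
\nu(z)\leq n-d\qquad\text{for large $z$}.
\end{equation}

Let $z_0>0$ be a zero of $\Psi(z,0)$, and let $l$ be the multiplicity
of $t=0$ as a zero of $\Psi(z_0,t)$.
The values of $\nu$ on the two sides of $z_0$ differ by at most $l$.
Each of the $l$ zeros that tend to $0$ as $z\to z_0$ has a Puiseux expansion
\[
t(z)=\beta\,(z-z_0)^\mu\,(1+o(1)),\qquad \beta\neq 0,
\]
with a rational $\mu>0$.
All determinations of this expansion are zeros of $\Psi(z,\cdot\,)$.
Taking $z$ real on either side of $z_0$,
we obtain zeros whose arguments tend to $\arg\beta+\pi\mu j$, for every $j\in\Z$.
If $\mu$ were not an integer, these would be at least two equally spaced directions modulo $\pi$,
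and one of them would be within $\pi/4$ of the imaginary axis.
This contradicts \eqref{302}.
Hence $\mu\geq 1$ for each of the $l$ zeros, and so $\Psi(z,0)=O(|z-z_0|^l)$.

Thus each jump of $\nu$ is at most the order of the corresponding zero of $T_\gamma p$.
By \eqref{303} the sum of these orders is at least $d$.
\hfill $\Box$

\section{Proof of Lemma \ref{lem_01}}

All implied constants in this section are absolute. We use the following fact twice:
\begin{equation}\label{401}
g^2=\sum_j z_j^2\quad\Longrightarrow\quad \Im(g)^2\leq\sum_j\Im(z_j)^2 .
\end{equation}
It follows from $2\,\Im(g)^2=|g^2|-\Re(g^2)$ and the triangle inequality.

Suppose that $L_u\psi(t)=0$, where $t=re^{i\varphi}$, $r>0$ and $\vartheta<\varphi\leq 2\vartheta$.
Then $\psi(t)\neq 0$, and $\psi$ is not constant. Put
\[
w_\zeta=-tv_\zeta=\frac{t}{t-\zeta},\qquad b_\zeta=\frac{r|\zeta|}{|t-\zeta|^2}.
\]
By \eqref{201} we have
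\begin{equation}\label{402}
\Bigl(\sum_\zeta w_\zeta-at\Bigr)^2=\sum_\zeta w_\zeta^2+(ist)^2 .
\end{equation}
We first show that $ar=O(M)$ and that no non-real zero of $\psi$ is close to $t$.
Then we reach a contradiction.

\subsection{Imaginary parts}

For $\zeta\in S(\vartheta)$ we have
\[
\eta_\zeta:=-\Im(w_\zeta)=b_\zeta\sin(\varphi-\arg\zeta)\geq 0 ,
\]
where $\eta_\zeta=0$ if $\zeta=0$.
For a negative zero $\zeta=-\alpha$ we have $\Im(w_\zeta)=b_\zeta\sin\varphi$
and $b_\zeta\leq\min(r/\alpha,\alpha/r)$. Summing over dyadic intervals with (P2), we get
\begin{equation}\label{403}
0\leq\sum_{\zeta<0}\Im(w_\zeta)\leq\varepsilon:=4M\varphi .
\end{equation}
Let $Y$ be the sum of all $\eta_\zeta$, and let $\eta_\ast$ be the largest of them,
attained at a zero $\zeta_\ast$. We put $Y=\eta_\ast=0$ if $\psi$ has no zero in $S(\vartheta)$.
Put $\eta'=\Im(at)=ar\sin\varphi$.
Since $|s|\leq a\tan(\varphi/2)\leq\frac12 a\tan\varphi$, we have $|\Im(ist)|\leq\eta'/2$.
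Applying \eqref{401} to \eqref{402}, we obtain
\[
Y+\eta'-\varepsilon\leq\Bigl(\sum\eta_\zeta^2\Bigr)^{1/2}+\varepsilon+\frac{\eta'}{2}.
\]
Here $(\sum\eta_\zeta^2)^{1/2}\leq(\eta_\ast Y)^{1/2}\leq(\eta_\ast+Y)/2$. Therefore
\begin{equation}\label{404}
(Y-\eta_\ast)+\eta'\leq 4\varepsilon,\qquad\text{and in particular}\qquad ar=O(M).
\end{equation}

\subsection{The effect of the conjugate zero}

We claim that $\eta_\zeta=O(\varepsilon)$ for every zero $\zeta$ with $\Im(\zeta)<0$.
By \eqref{404} we only need to treat $\zeta=\zeta_\ast$. So suppose that $\Im(\zeta_\ast)<0$.
Let $w=w_{\bar\zeta_\ast}$ and $w'=w_{\zeta_\ast}$. Then $|w'|\leq|w|$, because $\Im(t)>0$.
Let $\sum'$ denote the sum over the zeros other than these two, and put
\[
B={\sum}' w_\zeta-at,\qquad W=w+B,\qquad W'=w'+B .
\]
Then \eqref{402} takes the form
\[
WW'=g^2,\qquad\text{where}\qquad 2g^2=B^2+{\sum}' w_\zeta^2+(ist)^2 .
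\]
By \eqref{403} and \eqref{404}, each of
$\sum'|\Im(w_\zeta)|$, $\Im(ist)$, $\Im(B)$ and $\Im(W)$ is $O(\varepsilon)$.
Hence $\Im(g)=O(\varepsilon)$ by \eqref{401}.
Taking real parts in the definition of $g$, we also get $2|g|^2\geq|B|^2-O(\varepsilon^2)$.
It follows that
\[
|W'|\leq|w|+|B|\leq|W|+2|B|\leq|W|+O\bigl(\sqrt{|W||W'|}+\varepsilon\bigr),
\]
and so $|W'|=O(|W|+\varepsilon)$.
If $|W|\leq\varepsilon$, then $W'=O(\varepsilon)$.
If $|W|>\varepsilon$, then $|g|=O(|W|)$, and
\[
|\Im(W')|=\frac{|\Im(g^2\overline{W})|}{|W|^2}
\leq\frac{2|g|}{|W|}\,|\Im(g)|+\frac{|g|^2}{|W|^2}\,|\Im(W)|=O(\varepsilon).
\]
In both cases $\eta_\ast=\Im(B)-\Im(W')=O(\varepsilon)$, as claimed.

Call $\zeta_\ast$ \emph{exceptional} if it is a positive real number.
If $\zeta\in S(\vartheta)$ and $\Im(\zeta)\leq 0$, then $\eta_\zeta\geq b_\zeta\sin\varphi$.
So $b_\zeta=O(M)$ for every such zero which is not exceptional.
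This implies $\max(r,|\zeta|)=O(\sqrt M\,|t-\zeta|)$,
as we see by treating separately the cases $r/2\leq|\zeta|\leq 2r$
and $|\zeta|\notin[r/2,2r]$.
On the other hand $\Im(t)+|\Im(\zeta)|\leq 2\varphi\max(r,|\zeta|)$.
Since $M\vartheta^2$ is small, we conclude that
\begin{equation}\label{405}
\Im(t)+|\Im(\zeta)|\leq\kappa\,|\Re(\zeta-t)|,\qquad \kappa=O(\sqrt M\,\vartheta).
\end{equation}
This inequality is unchanged if $\zeta$ is replaced by $\bar\zeta$, and it is clear for $\zeta<0$.
Hence it holds for all zeros of $\psi$ other than the exceptional one, if there is one.

\subsection{End of the proof}

We divide the zeros of $\psi$ into blocks,
each being a single real zero or a pair of conjugate non-real zeros.
For the $j$-th block, put $d_j=\Re(\zeta-t)$ and
\[
P_j=\sum v_\zeta,\qquad Z_j^2=\sum v_\zeta^2,
\]
where $\zeta$ runs over the block. For a real zero we take $Z_j=P_j$.
Write
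\[
y=\Im(t),\qquad e_j=\Im(P_j),\qquad Z_j=x_j+if_j .
\]
For a pair with imaginary parts $\pm h$, we can take
\[
P_j=\frac{2}{\tau}\cdot\frac{1}{1+h^2/\tau^2},\qquad
Z_j=\frac{\sqrt2}{\tau}\cdot\frac{\sqrt{1-h^2/\tau^2}}{1+h^2/\tau^2},\qquad \tau=d_j-iy .
\]
These functions of $\tau$ are real at $\tau=d_j$.
By \eqref{405}, their derivatives on the segment from $d_j$ to $d_j-iy$
are $-2d_j^{-2}(1+O(\kappa))$ and $-\sqrt2\,d_j^{-2}(1+O(\kappa))$.
Hence, up to factors $1+O(\kappa)$, the numbers $\Re(P_j)$, $x_j$, $e_j$, $f_j$ are equal to
\[
2/d_j,\qquad \sqrt2/d_j,\qquad 2y/d_j^2,\qquad \sqrt2\,y/d_j^2 .
\]
As $\kappa$ is small, we obtain the following properties.
\begin{enumerate}
\item[(1)] $0<f_j=e_j$ for a real zero, and $0<f_j\leq\frac34 e_j$ for a pair.
\item[(2)] $\Re(P_j)$ and $x_j$ have the sign of $d_j$, and $|\Re(P_j)|\leq 2|x_j|$.
\item[(3)] $|x_j|\geq 1/(2|d_j|)$, unless the block is the exceptional zero.
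\end{enumerate}

Let $X=\Re(A)=a+\sum\Re(P_j)$. The equation $F(t)=0$ reads $A^2+s^2=\sum Z_j^2$.
We take its imaginary and real parts.
Since $\Im(A)^2=(\sum e_j)^2\geq\sum f_j^2$, we get
\begin{equation}\label{406}
\sum_j(Xe_j-x_jf_j)=0,\qquad \sum_j x_j^2\leq X^2+s^2 .
\end{equation}
By the first relation, there is a block, say $j=1$, with $X^2e_1\leq Xx_1f_1$.
If it is a real zero, then $X^2\leq Xx_1$, and hence $(X-x_1)^2\leq x_1^2-X^2$.
The second relation then gives
\[
(X-x_1)^2+\sum_{j\neq 1}x_j^2\leq s^2 .
\]
If it is a pair, then $|X|\leq\frac34|x_1|$, and the second relation gives
$X^2+\sum x_j^2\leq\frac{25}{7}s^2$.
So in either case there is a set $J$ of blocks such that
\begin{equation}\label{407}
\Bigl(a+\sum_{j\in J}\Re(P_j)\Bigr)^2+\sum_{j\in J}x_j^2\leq 4s^2 .
\end{equation}
By (2) it follows that
\begin{equation}\label{408}
a\leq 2|s|+2\sum_{j\in J,\; d_j<0}|x_j| .
\end{equation}

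We estimate the last sum by \eqref{407}.
The exceptional zero contributes at most $2|s|$.
For the other blocks with $-2r\leq d_j<0$ we have $|x_j|\leq 4r x_j^2$ by (3),
so they contribute at most $16rs^2$.
A block with $d_j<-2r$ is a negative zero $-\alpha$ with $\alpha>r$,
and $1/(4\alpha)\leq|x_j|\leq 1/\alpha$.
By \eqref{202} with $x=0$, these blocks contribute at most $16\sqrt M\,|s|$.
Now $|s|\leq a\vartheta$, and $ar=O(M)$ by \eqref{404}. Hence \eqref{408} gives
\[
1=O\bigl(\sqrt M\,\vartheta+M\vartheta^2\bigr),
\]
which is false when $M\vartheta^2$ is small.
\hfill $\Box$

\section{Proof of Theorems \ref{thm_01} and \ref{thm_02}}

Besides Theorem \ref{thm_03} we need four assertions.
In all of them $\gamma$ is a multiplier sequence and $q=q(\gamma)$.
Note that, by \eqref{101}, we have $\gamma_k\geq 0$,
and the set $I=\{k \,:\, \gamma_k>0\}$ consists of consecutive integers.

\begin{prop}\label{prop_02}
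If $T_\gamma\cR(\theta)\subset\cR(\theta')$, then $\sqrt q\,\cos\theta'\leq\cos\theta$.
\end{prop}

\begin{prop}\label{prop_03}
If $q<1$, then $M(\gamma)\leq 5/(1-q)$.
\end{prop}

\begin{prop}\label{prop_04}
If $\cos\theta\geq 2\sqrt q$, then $T_\gamma\cR(\theta)\subset\cR(0)$.
\end{prop}

\begin{prop}\label{prop_05}
Let $0<\theta_0<\theta<\pi/2$. If $T_\gamma\cR(\theta_0)\subset\cR(0)$,
then $T_\gamma\cR(\theta)\subset\cR(\theta')$, where $\cos\theta'=\cos\theta/\cos\theta_0$.
\end{prop}

\noindent
{\bf Proof of Theorem \ref{thm_01}.}
If (a) holds, then $T_\gamma\cR(0)\subset\cR(\theta)$ for every $\theta>0$.
So $\gamma$ is a multiplier sequence, and (b) holds.
Proposition \ref{prop_02} shows that (b) implies (c),
Proposition \ref{prop_03} that (c) implies (d),
and Theorem \ref{thm_03} that (d) implies (e).
If (e) holds, then $\gamma$ is a multiplier sequence, and (a) follows from Proposition \ref{prop_05}.
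\hfill $\Box$
\bigskip

\noindent
{\bf Proof of Theorem \ref{thm_02}.}
The upper bound is Proposition \ref{prop_02},
and the case $q=0$ is contained in Proposition \ref{prop_04}.
Put $c=c_0/160$.
By Proposition \ref{prop_05}, the lower bound follows
once we find $\theta_0$ such that $T_\gamma\cR(\theta_0)\subset\cR(0)$ and $\cos\theta_0\leq q^c$.
If $0<q\leq 1/16$, Proposition \ref{prop_04} allows us to take
$\cos\theta_0=2\sqrt q\leq q^{1/4}\leq q^c$.
If $1/16<q<1$, Proposition \ref{prop_03} and Theorem \ref{thm_03} allow us to take
$\theta_0^2=c_0(1-q)/5$. In this range $-\log q\leq 16(1-q)$, so
$\cos\theta_0\leq e^{-\theta_0^2/2}\leq q^c$.
\hfill $\Box$

\subsection{Proof of Proposition \ref{prop_02}}

Let $b_0,b_1,b_2$ be real and $b_0,b_2>0$. Then
\begin{equation}\label{501}
b_2z^2-2b_1z+b_0\in\cR(\theta)\quad\Longleftrightarrow\quad b_1\geq\sqrt{b_0b_2}\,\cos\theta .
\end{equation}
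If $\gamma_{k-1}\gamma_{k+1}>0$, we apply $T_\gamma$ to $z^{k-1}(z^2-2z\cos\theta+1)\in\cR(\theta)$.
By \eqref{501} we get $\gamma_k\cos\theta\geq\sqrt{\gamma_{k-1}\gamma_{k+1}}\,\cos\theta'$.
\hfill $\Box$

\subsection{Proof of Proposition \ref{prop_03}}

We use a discrete form of the familiar bound for the variance of a strongly log-concave density.
For $r>0$, consider the probability distribution $\pi_k=\gamma_kr^k/(k!\,\Phi(r))$ on $I$,
and put $\pi_k=0$ for integers $k\notin I$. Let $\mu$ be its mean.
By \eqref{101} its variance is
\begin{equation}\label{502}
V=\Bigl(r\frac{d}{dr}\Bigr)^2\log\Phi(r)=\sigma r+\sum_j\frac{r\alpha_j}{(r+\alpha_j)^2}.
\end{equation}
For $k\in I$ we have $\pi_{k-1}\pi_{k+1}\leq q\pi_k^2$. Put $g_k=(\pi_{k-1}-\pi_{k+1})/\pi_k$.
If $k,k+1\in I$, then
\[
g_{k+1}-g_k\geq(1-q)\Bigl(\frac{\pi_k}{\pi_{k+1}}+\frac{\pi_{k+1}}{\pi_k}\Bigr)\geq 2(1-q).
\]
Therefore
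\[
2(1-q)V\leq\frac12\sum_{k,l\in I}\pi_k\pi_l(k-l)(g_k-g_l)
=\sum_{k\in I}(k-\mu)(\pi_{k-1}-\pi_{k+1}).
\]
If we extend the last sum to all $k\in\Z$, we add at most two terms, both non-negative,
and the value becomes $2$. Thus $V\leq 1/(1-q)$ for every $r>0$.
By \eqref{502} this forces $\sigma=0$.
Each $\alpha_j\in(r,2r]$ contributes at least $2/9$ to $V$, so $M(\gamma)\leq 5/(1-q)$.
\hfill $\Box$

\subsection{Proof of Proposition \ref{prop_04}}

Let $p=\sum_{k=0}^N(-1)^k\binom Nk b_kz^k\in\cR(\theta)$.
By approximation and a change of sign we may assume $p(0)>0$. Then all $b_k$ are positive.
We follow the usual proof of Newton's inequalities.
The set $S(\theta)\setminus\{0\}$ is convex and invariant under $z\mapsto 1/z$.
For $0<k<N$, we differentiate $p$ exactly $k-1$ times, reverse the order of the coefficients,
and differentiate $N-k-1$ times.
By the Gauss--Lucas theorem, $b_{k-1}z^2-2b_kz+b_{k+1}\in\cR(\theta)$.
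So $b_k^2\geq b_{k-1}b_{k+1}\cos^2\theta$ by \eqref{501}.

The binomial coefficients are log-concave.
Hence the numbers $h_k=\gamma_k\binom Nk b_k$ satisfy $h_k^2\geq 4h_{k-1}h_{k+1}$.
By Hutchinson's theorem~\cite{Hu}, a polynomial with positive coefficients
satisfying these inequalities has only negative zeros.
We apply it to $(T_\gamma p)(-z)$ divided by a power of $z$, unless $T_\gamma p=0$.
\hfill $\Box$

\subsection{Proof of Proposition \ref{prop_05}}

For strips, the corresponding passage from a thin strip to all strips is \cite[Theorem 4.3]{Ca2},
which is proved with cosine operators. We use the maximum principle instead.

We recall Szeg\H{o}'s theorem (\cite{Sz}, see also \cite{RS}).
Let $f=\sum\binom Nk a_kz^k$ and $g=\sum\binom Nk b_kz^k$ be complex polynomials of degree $N$,
and suppose that the zeros of $f$ lie in a closed half-plane $K$.
Then every zero of $\sum\binom Nk a_kb_kz^k$ has the form $-\beta w$,
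where $g(\beta)=0$ and $w\in K$.
The polynomial $T_\gamma(1+z)^N$ is a limit of polynomials $g$ of degree $N$ with negative zeros,
and $S(\chi)$ is an intersection of half-planes whose boundaries pass through $0$.
Hence, if a complex polynomial $f$ has all its zeros in $S(\chi)$ with $\chi<\pi/2$,
then so has $T_\gamma f$, unless it vanishes identically.

Let $p\in\cR(\theta)$ have degree $N$. By approximation we may assume $p(0)\neq 0$.
Write
\[
p(z)=p^{\ast}(z)\prod_j\bigl(z^2-2\beta_jr_jz\cos\theta+r_j^2\bigr),
\]
where $p^\ast$ has only positive zeros, $r_j>0$ and $\beta_j\geq 1$.
For $\Re(\lambda)>0$, let $p_\lambda$ be the polynomial
obtained by replacing $\cos\theta$ by $\lambda$ in this formula.
A zero of the $j$-th quadratic factor satisfies $z/r_j+r_j/z=2\beta_j\lambda$.
So all zeros of $p_\lambda$ have positive real parts.
By the Gauss--Lucas theorem, none of the $N+1$ coefficients of $p_\lambda$ vanishes.
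Hence the degree of $T_\gamma p_\lambda$ and its order at $z=0$ do not depend on $\lambda$.
There is nothing to prove if $T_\gamma p_\lambda$ is zero or a monomial. Otherwise, put
\[
U(\lambda)=\max\bigl\{\,|\arg z| \,:\, z\neq 0,\ (T_\gamma p_\lambda)(z)=0\,\bigr\}.
\]
This function is continuous, and $0\leq U<\pi/2$ by the previous paragraph.
Away from finitely many branch points it is locally
the maximum of finitely many harmonic functions $\pm\arg z(\lambda)$.
So $U$ is subharmonic in $\Re(\lambda)>0$.

For real $\lambda\geq\cos\theta_0$ we have $p_\lambda\in\cR(\theta_0)$ by \eqref{501},
and therefore $U(\lambda)=0$.
On the domain $\{\Re(\lambda)>0\}\setminus[\cos\theta_0,\infty)$, the function
\[
h(\lambda)=\Re\,\arccos(\lambda/\cos\theta_0)
\]
is bounded and harmonic.
Its boundary values are $0$ on the slit and $\pi/2$ on the imaginary axis.
The maximum principle for bounded subharmonic functions gives $U\leq h$.
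At $\lambda=\cos\theta$ this is the assertion.
\hfill $\Box$

\section{Proof of Corollary \ref{cor_01}}

The Hadamard product of $\xi(s)$ gives
\[
\sum_k(-1)^ka_kz^k=a_0\prod_{\Im(\rho)>0}\Bigl(1-\frac{z}{\omega_\rho}\Bigr),
\qquad \omega_\rho=-\Bigl(\rho-\frac12\Bigr)^2,\quad a_0\neq 0 .
\]
If $\Im(\rho)\leq H$, then $\omega_\rho>0$.
Otherwise $|\arg\omega_\rho|\leq 2\arctan(1/(2H))\leq 1/H$, because $0<\Re(\rho)<1$.
Thus the partial products over $0<\Im(\rho)\leq R$ belong to $\cR(1/H)$.
We may assume $f(0)>0$. Then $\gamma_k=k!\,f_k$ is a multiplier sequence
with $1\leq M(\gamma)\leq c_0H^2$.
We apply Theorem \ref{thm_03} to the partial products and let $R\to\infty$.
It follows that $\sum_k(-1)^kk!\,a_kf_kz^k$ belongs to $\cR(0)$.
Its constant term is not zero, so all its zeros are positive.
Replacing $z$ by $-z$, we obtain the corollary.
\hfill $\Box$

\end{document}
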